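\documentclass[12pt,oneside]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\AU}{A_{fg}\text{-}\CU}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Gl}{Gl}

\begin{document}

\title{Depth and higher limits by dimension shifting}
\author{Claude}
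\date{Autonomous unpublished manuscript}

\begin{abstract}
Notbohm characterized the depth of a finitely generated unstable module over a
noetherian unstable algebra by the depths of the components of Lannes'
$T$-functor and the vanishing of higher limits. We prove his theorem by a
single induction on the depth. The induction rests on Henn's embedding
theorem, of which we include a short proof. We also recover the applications
to group cohomology, polynomial invariants and Stanley-Reisner algebras.
\end{abstract}

\maketitle

\section{Introduction}

A homology decomposition approximates a space by a diagram of simpler spaces.
In cohomology it gives a module $M$, a diagram $c\mapsto M(c)$ of modules
indexed by a category $\CC$, and a map $M\to\lim_\CC M(c)$. The quality of the
approximation is measured by the kernel $L^{-1}(M)$ and the cokernel $L^0(M)$
of this map, and by the higher limits $L^i(M)=\lim^i_\CC M(c)$, $i\geq1$.
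Notbohm \cite{notbohm} found several situations in which, for every $r$,
\begin{equation}\label{criterion}
\depth M\geq r\iff
\begin{cases}
\depth M(c)\geq r&\text{for all }c\in\CC,\text{ and}\\
L^i(M)=0&\text{for all }i\leq r-2.
\end{cases}
\end{equation}
The first of the following examples is his main theorem.

\begin{exa}(algebraic centralizer decomposition)
Let $M$ be a finitely generated unstable module over a connected noetherian
unstable algebra $A$. Let $\CC$ be Rector's category of $A$ and let the $M(c)$
be the components of Lannes' $T$-functor. Then \eqref{criterion} holds
(Theorem \ref{main}).
\end{exa}

\begin{exa}(group cohomology)
For a compact Lie group $G$ with an element of order $p$, the depth of
$H^*(BG;\fp)$ is the least depth of the cohomology of the centralizer of a
non-trivial elementary abelian $p$-subgroup (Theorem \ref{groups}).
\end{exa}

\begin{exa}(polynomial invariants)
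The same holds for modular rings of invariants $\fp[V]^G$, with pointwise
stabilizers in place of centralizers (Theorem \ref{invariants}).
\end{exa}

\begin{exa}(Stanley-Reisner algebras)
For a face ring and the diagram given by the stars of the non-empty faces,
\eqref{criterion} yields the extension of Reisner's criterion \cite{reisner}
to arbitrary depth (Theorem \ref{faces}).
\end{exa}

The proof of the main theorem in \cite{notbohm}, the only one known to us in
this generality, has three parts. The inequality $\depth M(c)\geq\depth M$ is
obtained from Lannes' theorem that $A$ is finite over a power of a Dickson
algebra \cite[Appendix]{bz}, the theorems of Dwyer and Wilkerson that $T$
preserves free modules and polynomial algebras \cite{dwk}, and the
Auslander-Buchsbaum formula. Next, the $L^i(M)$ are finite by a theorem of Henn
\cite{henn}. Finally, the two spectral sequences of a double complex are
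compared.

We use none of these steps. Both sides of \eqref{criterion} allow us to embed
$M$ in a module $I$ built from the cohomology of elementary abelian groups of
rank at least $r$. Each of the three conditions in \eqref{criterion} then holds
for $(M,r)$ exactly when it holds for $(I/M,r-1)$, and induction finishes the
proof.

The embeddings are due to Henn \cite{henn}, building on \cite{hls}. They also
underlie his finiteness theorem, so the earlier proof depends on them as well.
We prove their existence from the classification of injective unstable modules.
Studying depth through such embeddings and their cokernels goes back to the
proofs of the Landweber-Stong conjecture by Bourguiba and Zarati \cite{bz} and
by Henn \cite{variant}. Discarding the summands of small rank is the idea behind
Carlson's detection theorem and its unstable version \cite{carlson,heard}. Our
contribution is to run one induction on all of \eqref{criterion} at once,
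together with the short argument for Lemma \ref{suspensions}.

Section \ref{sec:key} contains the induction and Section \ref{sec:T} the
embedding theorem. A reader who accepts Henn's theorem may skip the proofs in
Section \ref{sec:T}. The main theorem is proved in Section \ref{sec:main}, and
the last three sections treat the remaining examples.

\section{The key lemma}\label{sec:key}

Let $R$ be a connected commutative noetherian graded algebra over a field
$\bF$. Modules in this section are graded and finitely generated, and the zero
module has infinite depth. We use three textbook facts
\cite[Sections 1.2 and 1.5]{bh}.

\begin{itemize}
\item[(D1)] $\depth M=\inf\{j:\Ext^j_R(\bF,M)\neq0\}$. So the condition
$\depth\geq r$ passes to extensions and direct summands. Moreover, if $M\subset I$ and
$\depth I\geq r\geq1$, then $\depth M\geq r$ if and only if
$\depth I/M\geq r-1$.
\item[(D2)] Every non-zero submodule of $M$ has Krull dimension at least
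$\depth M$.
\item[(D3)] Restriction along a finite map of such algebras preserves depth.
\end{itemize}

Let $\CM$ be an abelian category of $R$-modules with extra structure, that is,
one with a faithful exact functor to $R$-modules. Let $\CC$ be a finite
category. Suppose that we are given, naturally in $M\in\CM$, a functor
$\CC\to\CM$, $c\mapsto M(c)$, and compatible maps $M\to M(c)$. Suppose also that
$M\mapsto M(c)$ is exact for each $c$.

The modules $L^i(M)$ are the cohomology of the usual complex for higher limits,
augmented by $M$ in degree $-1$:
\begin{equation}\label{complex}
0\lra M\lra\prod_{c_0}M(c_0)\lra\prod_{c_0\to c_1}M(c_1)\lra
\prod_{c_0\to c_1\to c_2}M(c_2)\lra\cdots.
\end{equation}
In particular $L^i(M)=0$ for $i<-1$. The complex is exact as a functor of $M$,
so a short exact sequence in $\CM$ gives a long exact sequence of the $L^i$.

We call $I\in\CM$ \emph{standard of rank} $s\geq0$ if $\dim I\leq s$, if $I$
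and all $I(c)$ have depth at least $s$, and if, in case $s\geq1$, all $L^i(I)$
vanish. Standard objects of rank $s$ are closed under extensions.

\begin{lem}\label{key}
Suppose that every object of $\CM$ embeds in a finite direct sum of standard
objects. Then \eqref{criterion} holds for all $M\in\CM$ and all integers $r$.
\end{lem}

\begin{proof}
For $r\leq0$ both sides are true. Let $r\geq1$, and assume the lemma for $r-1$.

An object $X$ of depth at least $r$ embeds in a finite sum of standard objects
of ranks at least $r$. Indeed, write $X\subset I\oplus I'$, where $I$ collects
the standard summands of rank $\geq r$ and $I'$ the others. The kernel of
$X\to I$ embeds in $I'$, so it has dimension less than $r$. By (D2) it is zero.

Either side of \eqref{criterion} implies that $M$ embeds in such an $X$. For
the left side take $X=M$. For the right side take $X=\prod_cM(c)$ and use
$L^{-1}(M)=0$. We may therefore assume that there is an exact sequence
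\begin{equation}\label{shift}
0\lra M\lra I\lra N\lra0
\end{equation}
in which $I$ and all $I(c)$ have depth at least $r$, and all $L^i(I)$ vanish.
The long exact sequence gives $L^i(M)\cong L^{i-1}(N)$ for all $i$. Applying
(D1) to $M\subset I$ and to $M(c)\subset I(c)$, we obtain
\begin{align*}
\depth M\geq r&\iff\depth N\geq r-1,\\
\depth M(c)\geq r&\iff\depth N(c)\geq r-1,\\
L^i(M)=0\text{ for }i\leq r-2&\iff L^i(N)=0\text{ for }i\leq r-3.
\end{align*}
So \eqref{criterion} for $(M,r)$ follows from \eqref{criterion} for $(N,r-1)$.
\end{proof}

\section{Embeddings and the $T$-functor}\label{sec:T}

Fix a prime $p$. Let $\CU$ and $\CK$ be the categories of unstable modules and
unstable algebras over the mod $p$ Steenrod algebra, and let $A\in\CK$ be
connected and noetherian. The objects of $\AU$ are the unstable modules with a
compatible, finitely generated $A$-module structure. Depth and dimension are
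taken over the commutative algebra $R=A^{\mathrm{even}}$, or $R=A$ if $p=2$.
Classes of odd degree have square zero for odd $p$, so this does not change the
regular sequences.

For an elementary abelian $p$-group $V$ put $H^V=H^*(BV;\fp)$. A $\CK$-map
$\psi:A\to H^V$ makes $H^V$ into an $A$-module $H^V_\psi$. We call $\psi$
\emph{finite} if this module is finitely generated. We use the following
standard results. For the first three see \cite{lannes} and
\cite[Chapter 3]{schwartz}.

\begin{itemize}
\item[(T1)] The left adjoint $T_V$ of $H^V\otimes-:\CU\to\CU$ is exact,
commutes with tensor products and suspensions, and preserves $\CK$. It takes
finitely generated objects of $\CU$ to modules of finite type.

\item[(T2)] $T^0_VA$ is the algebra of functions on the finite set
$\Hom_\CK(A,H^V)$. For $M\in\AU$ its idempotents give a splitting
$T_VM=\bigoplus_\psi M(\psi)$, where $M(\psi)$ is a module over the connected
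algebra $A(\psi)$. The unit of the adjunction has components
$\eta:M\to H^V\otimes M(\psi)$. These are linear over the $\CK$-maps
$\eta:A\to H^V\otimes A(\psi)$, and $\eta(a)\equiv\psi(a)\otimes1$ modulo
$H^V\otimes A(\psi)^+$. A homomorphism $\alpha:V'\to V$ induces a map
$M(\alpha^*\psi)\to M(\psi)$ compatible with the units. The case $V'=0$ gives
maps $A\to A(\psi)$ and $M\to M(\psi)$, and we regard $M(\psi)$ as an
$A$-module through the first of them.

\item[(T3)] $T_EH^V\cong\prod_{\alpha\in\Hom(E,V)}H^V$ as algebras, naturally
in $E$. The factor indexed by $\alpha$ is the component of $\alpha^*$, and
$H^V\to T_EH^V$ is the diagonal.

\item[(T4)] Up to isomorphism there are finitely many pairs $(V,\psi)$ with
$\psi$ finite \cite[Proposition 2.3]{rector}. If $\psi$ is not finite, then
$A\to H^V\to H^W$ is zero in positive degrees for some subgroup $W\subset V$ of
order $p$ \cite[Proposition 4.4]{dw}.

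\item[(T5)] Every unstable module has an injective hull in $\CU$, which is a
direct sum of modules $L\otimes J(s)$ with $L\neq0$ a direct summand of some
$H^V$ \cite{ls}, \cite[Theorem 3.14.1]{schwartz}. Here the Brown-Gitler module
$J(s)$ is $\fp$ in degree $s$ and zero in higher degrees.
\end{itemize}

Each $M(\psi)$ is of finite type. To see this, choose finitely generated
unstable submodules $F\subset A$ and $F'\subset M$ which contain algebra
generators and module generators, respectively. By (T1), the connected algebra
$A(\psi)$ is generated by the image of $T_VF$, the module $M(\psi)$ is generated
over it by the image of $T_VF'$, and both images are of finite type.

\begin{thm}[Henn \cite{henn}]\label{embedding}
Every $M\in\AU$ embeds in a finite direct sum of objects $I_\psi\in\AU$, where
$\psi:A\to H^V$ is finite and $I_\psi$ has a finite filtration whose quotients
are of the form $\Sigma^jH^V_\psi$.
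\end{thm}

We first bound the suspensions that occur in $M$. The module $S$ in the next
proof is a form of the Singer construction \cite{lz}.

\begin{lem}\label{suspensions}
For $M\in\AU$ there is an $n$ such that no non-zero unstable submodule of $M$
is an $n$-fold suspension of an unstable module.
\end{lem}

\begin{proof}
Let $\tau$ be a polynomial variable of degree $p-1$. Define an additive map
$\St:M\to M[\tau]$, which multiplies degrees by $p$, by
\[
\St(x)=\sum_i\tau^{|x|-2i}P^ix\quad(p\text{ odd}),\qquad
\St(x)=\sum_i\tau^{|x|-i}Sq^ix\quad(p=2).
\]
Define $\St:R\to R[\tau]$ in the same way. For $a\in R$ we have
$\St(ax)=\St(a)\St(x)$ and $\St(a)\equiv a^p\bmod\tau$. Since $M$ is finitely
generated over the $p$-th powers in $R$, the graded Nakayama lemma shows that
$M[\tau]$ is finitely generated over the noetherian algebra $\St(R)[\tau]$. The
$\fp[\tau]$-span $S$ of $\St(M)$ is a submodule. Hence the $\tau$-power torsion
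of $M[\tau]/S$ is killed by a single power $\tau^{n-1}$, $n\geq1$.

Let $x$ be a homogeneous element of an $n$-fold suspension in $M$. By
instability, $\St(x)=\tau^ny$ for some $y\in M[\tau]$. Then $\tau^{n-1}y\in S$,
so $\St(x)\in\tau S$. Comparing degrees, we can write
\[
\St(x)=\sum_{j\geq1}\tau^j\St(x_j)\qquad\text{with }|x_j|<|x|.
\]
Put $\tau=1$. The total operation $\sum_iP^i$, or $\sum_iSq^i$, is injective,
being the identity plus terms that raise degree. So $x=\sum_jx_j$, and $x=0$
for degree reasons.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Take $n$ as in the lemma. For any $\CK$-map $\psi:A\to H^V$, the unit induces
an $A$-linear map of unstable modules
\[
\theta_\psi:M\lra I_\psi:=H^V\otimes M(\psi)^{<n},\qquad
M(\psi)^{<n}:=M(\psi)/M(\psi)^{\geq n},
\]
where $A$ acts on $I_\psi$ through $\eta$. Filter the finite module
$M(\psi)^{<n}$ by degree, as in \cite{brotohenn}. By (T2), the resulting
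quotients of $I_\psi$ are finite sums of modules $\Sigma^jH^V_\psi$. In view of
(T4), it remains to find, for each homogeneous $x\neq0$ in $M$, a finite $\psi$
with $\theta_\psi(x)\neq0$.

A summand $L\otimes J(s)$ of the injective hull of $M$ in $\CU$ contains
$\Sigma^sL$, which meets $M$ non-trivially. So $s<n$ by the lemma. By (T5), $x$
has non-zero image under some $\CU$-map $M\to H^V\otimes J(s)$ with $s<n$. The
adjoint $T_VM\to J(s)$ vanishes in degrees $\geq n$. Hence
$\theta_\psi(x)\neq0$ for some $\psi:A\to H^V$. Choose such a pair $(V,\psi)$
with $V$ of least rank.

Suppose that $\psi$ is not finite. Write $V=W\times V'$ with $W$ as in (T4), so
that $I_\psi=H^W\otimes X$ with $X=H^{V'}\otimes M(\psi)^{<n}$. The composite
$M\to I_\psi\to X$ factors through $\theta_{\psi'}$, where $\psi'$ is the
restriction of $\psi$ to $V'$. By minimality it kills $x$. Thus
\[
N:=\theta_\psi(M)\cap(\widetilde H^W\otimes X)
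\]
is a non-zero object of $\AU$. Take the largest $d$ with
$N\subset\widetilde H^W\otimes X^{\geq d}$. The projection
\[
\pi:N\lra\widetilde H^W\otimes(X^{\geq d}/X^{>d})
\]
is a non-zero $\CU$-map to a sum of copies of $\Sigma^d\widetilde H^W$. Since
$A^+$ maps to zero in $H^W$, its action raises the degree in the factor $X$.
So $\pi(A^+N)=0$, and $\pi(N)$ is finite. But Steenrod operations take any
non-zero class of $\widetilde H^W$ to non-zero classes of arbitrarily high
degree. This contradiction shows that $\psi$ is finite.
\end{proof}

\section{Depth and the algebraic centralizer decomposition}\label{sec:main}

The objects of Rector's category $\CF(A)$ are the pairs $(E,\phi)$ with
$E\neq0$ and $\phi:A\to H^E$ finite. A morphism $(E,\phi)\to(V,\psi)$ is a
homomorphism $\alpha:E\to V$ with $\alpha^*\psi=\phi$. Such an $\alpha$ is
injective because $\phi$ is finite. By (T4) we may replace $\CF(A)$ by a finite
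skeleton. By (T2), each $M\in\AU$ gives a functor $(E,\phi)\mapsto M(\phi)$
with compatible maps $M\to M(\phi)$, and hence modules $L^i(M)$.

\begin{thm}[{\cite[Theorem 4.1]{notbohm}}]\label{main}
Let $A\in\CK$ be connected and noetherian, and let $M\in\AU$. For every $r$,
the inequality $\depth M\geq r$ is equivalent to the following pair of
conditions:
\begin{itemize}
\item[(i)] $\depth M(\phi)\geq r$ for every $(E,\phi)\in\CF(A)$;
\item[(ii)] $L^i(M)=0$ for every $i\leq r-2$.
\end{itemize}
\end{thm}

\begin{proof}
Let $Y=\Sigma^jH^V_\psi$ with $\psi$ finite and $V$ of rank $s$. By (D3), $Y$
has dimension and depth $s$. By (T1) and (T3), for every $\CK$-map
$\phi:A\to H^E$ there is an isomorphism of $A$-modules
\begin{equation}\label{components}
Y(\phi)\cong\prod_{\alpha:E\to V,\ \alpha^*\psi=\phi}Y,
\end{equation}
natural in $(E,\phi)$, under which $Y\to Y(\phi)$ is the diagonal. So $Y(\phi)$
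is finitely generated and has depth at least $s$. By exactness and Theorem
\ref{embedding}, every $M(\phi)$ is finitely generated, and we are in the
setting of Section \ref{sec:key} with $\CM=\AU$.

If $s\geq1$, then $d=(V,\psi)$ is an object of $\CF(A)$, and
\eqref{components} reads $Y(c)=\Map(\Hom(c,d),Y)$. The complex \eqref{complex}
for $Y$ is therefore the augmented cochain complex, with constant coefficients
$Y$, of the nerve of the category of objects over $d$. That category has a
terminal object, so all $L^i(Y)$ vanish.

Thus $Y$ is standard of rank $s$. The modules $I_\psi$ of Theorem
\ref{embedding} are iterated extensions of such $Y$, so they are standard too.
Now apply Lemma \ref{key}.
\end{proof}

\begin{rem}
The inequality $\depth M(\phi)\geq\depth M$ holds even if $\phi$ is not finite
\cite[Theorem 3.1]{notbohm}, by the same induction. If $\depth M\geq r\geq1$,
form \eqref{shift} with $I$ a sum of modules $I_\psi$ of ranks at least $r$.
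Then $\depth I(\phi)\geq r$ by \eqref{components}, and
$\depth N(\phi)\geq r-1$ by induction. So $\depth M(\phi)\geq r$ by (D1).
\end{rem}

\section{Depth and group cohomology}

Cohomology in this section has coefficients in $\fp$. For this application and
the next, condition (i) of Theorem \ref{main} and a transfer suffice. The
transfer argument is familiar from the proofs of the centralizer decomposition
\cite{jm,dw}.

\begin{thm}[{\cite[Theorem 5.1]{notbohm}}]\label{groups}
If the compact Lie group $G$ contains an element of order $p$, then
\[
\depth H^*(BG)=\min_E\depth H^*(BC_G(E)),
\]
where $E$ runs over the non-trivial elementary abelian $p$-subgroups of $G$.
\end{thm}

\begin{proof}
The algebra $A=H^*(BG)$ is noetherian, and restriction to any closed subgroup
is finite \cite{quillen}. For the restriction $\phi:A\to H^E$, Lannes' theorem
identifies the $A$-algebra $A(\phi)$ with $H^*(BC_G(E))$; see \cite{lannes,hls}.
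Theorem \ref{main} and (D3) give the inequality $\leq$.

Let $T$ be a maximal torus and let $P\subset N_G(T)$ be the preimage of a Sylow
$p$-subgroup of $N_G(T)/T$. The Euler characteristic $\chi(G/P)=[N_G(T):P]$ is
prime to $p$. The centre of $P$ contains a subgroup $E$ of order $p$: if
$T\neq1$, the $p$-group $P/T$ fixes an element of order $p$ in $T$, and
otherwise $P$ is a non-trivial finite $p$-group. The Becker-Gottlieb transfer
\cite{bg} is $A$-linear, and the composite
\[
A\lra H^*(BC_G(E))\lra H^*(BP)\stackrel{\mathrm{tr}}{\lra}A
\]
is multiplication by $\chi(G/P)$. So $A$ is a direct summand of
$H^*(BC_G(E))$, and (D1) gives the inequality $\geq$.
\end{proof}

\section{Depth and polynomial invariants}

Let $V$ be a finite dimensional $\fp$-vector space and $\fp[V]$ the symmetric
algebra on its dual, with generators in degree $2$. For $G\subset\Gl(V)$ and a
subspace $U\subset V$, let $G_U$ be the subgroup fixing $U$ pointwise.

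\begin{thm}[{\cite[Theorem 6.1]{notbohm}}]\label{invariants}
If $G\subset\Gl(V)$ has order divisible by $p$, then
\[
\depth\fp[V]^G=\min_{U\neq0}\depth\fp[V]^{G_U}.
\]
\end{thm}

\begin{proof}
Put $A=\fp[V]^G$. The restriction $\phi:A\to\fp[U]\subset H^U$ is finite, and
$A(\phi)\cong\fp[V]^{G_U}$ as $A$-algebras \cite{dwk,ns}. Theorem \ref{main}
and (D3) give the inequality $\leq$. A Sylow $p$-subgroup of $G$ fixes some line
$U$ pointwise. Then $[G:G_U]$ is prime to $p$, and averaging over the cosets
splits $A$ off $\fp[V]^{G_U}$ as an $A$-module. This gives $\geq$.
\end{proof}

\section{Stanley-Reisner algebras}

Let $K$ be a simplicial complex with vertices in $[m]=\{1,\dots,m\}$, and let
$\bF$ be any field. The face ring $\bF(K)$ is the quotient of
$R=\bF[v_1,\dots,v_m]$ by the monomials whose support is not a face. The empty
set counts as a face, and $\widetilde H^{-1}(\{\emptyset\};\bF)=\bF$. We write
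$\st\sigma=\{\tau:\sigma\cup\tau\in K\}$ and
$\link\sigma=\{\tau\in\st\sigma:\sigma\cap\tau=\emptyset\}$.

\begin{thm}[{\cite{reisner,munkres}, \cite[Theorem 7.1]{notbohm}}]\label{faces}
For every $r$ the following are equivalent:
\begin{itemize}
\item[(i)] $\depth\bF(K)\geq r$;
\item[(ii)] $\widetilde H^i(\link\sigma;\bF)=0$ whenever $\sigma\in K$ and
$i\leq r-\sharp\sigma-2$;
\item[(iii)] $\widetilde H^i(K;\bF)$ and $H^i(|K|,|K|-x;\bF)$ vanish whenever
$x\in|K|$ and $i\leq r-2$.
\end{itemize}
\end{thm}

\begin{proof}
Conditions (ii) and (iii) agree because
$H^i(|K|,|K|-x)\cong\widetilde H^{i-\sharp\sigma}(\link\sigma)$ for $x$ in the
interior of a non-empty face $\sigma$ \cite{munkres}.

We apply Lemma \ref{key} to Yanagawa's squarefree modules \cite{yanagawa}. Let
$\CM$ be the category of functors $\tau\mapsto M_\tau$ from the poset of
subsets of $[m]$ to finite dimensional vector spaces. Such a functor defines a
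finitely generated $\mathbb N^m$-graded $R$-module, with $M_\tau$ in each
multidegree of support $\tau$ and with the $v_i$ acting by the structure maps.
Let $\CC$ be the poset of non-empty subsets of $[m]$, and put
$M(\sigma)_\tau=M_{\sigma\cup\tau}$. The face ring is the functor which is
$\bF$ on faces and zero elsewhere. So $\bF(K)(\sigma)$ is $\bF(\st\sigma)$ for
$\sigma\in K$, and zero otherwise.

Consider the complex \eqref{complex} for $\bF(K)$ in a multidegree of support
$\tau$. It is zero if $\tau\notin K$. Otherwise it is the augmented cochain
complex of the barycentric subdivision of $\st\tau$. This star is a cone if
$\tau\neq\emptyset$, and it is $K$ if $\tau=\emptyset$. Hence
\[
L^i(\bF(K))\cong\widetilde H^i(K;\bF).
\]
In particular, the face ring $\bF[\tau]$ of the full simplex on $\tau$ is
standard of rank $\sharp\tau$. Every $M\in\CM$ embeds in
$\bigoplus_\tau M_\tau\otimes\bF[\tau]$ by means of the structure maps
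$M_\sigma\to M_\tau$, $\sigma\subset\tau$. So Lemma \ref{key} applies.

Since $\bF(\st\sigma)=\bF[\sigma]\otimes\bF(\link\sigma)$, the lemma says that
(i) holds if and only if $\widetilde H^i(K;\bF)=0$ for $i\leq r-2$ and
$\depth\bF(\link\sigma)\geq r-\sharp\sigma$ for all non-empty faces $\sigma$.
The link of $\tau$ in $\link\sigma$ is $\link(\sigma\cup\tau)$. By induction on
the number of vertices, these conditions amount to (ii).
\end{proof}

\end{document}
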